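\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathrm U}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Yi}{{{}^\imath\mathscr Y}}
\newcommand{\N}{\mathscr N}
\newcommand{\cS}{\mathscr S}
\newcommand{\la}{\lambda}
\newcommand{\gge}{\geqslant}
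\newcommand{\lle}{\leqslant}
\newcommand{\hf}{\tfrac12}
\newcommand{\pos}{\langle{>}0\rangle}
\newcommand{\nn}{\langle{\gge}0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Coideal structure of shifted twisted Yangians]{Embeddings and coideal structure of shifted twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every split or quasi-split Satake diagram $(\mathbb I,\tau)$ of finite type and every coweight $\lambda$, we embed the twisted Yangian with shift $\lambda+\tau\lambda$ into the shifted Yangian $\mathscr Y_\lambda$. The shifted coproduct $\mathscr Y_{\lambda+\nu}\to\mathscr Y_\lambda\otimes\mathscr Y_\nu$ restricts to a coproduct for these subalgebras if and only if $\lambda$ is antidominant. Moreover, a shifted twisted Yangian has a triangular coaction of the Yangian if and only if its shift is antidominant. As a first step we show that the Cartan currents of a twisted Yangian lie in the Borel subalgebra of the Yangian. This proves, in all types, the Yangian form of a conjecture of Wang and Zhang.
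\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $\g$ be a complex simple Lie algebra with Yangian $\Y$, and let $\tau$ be an involution of its Dynkin diagram $\I$. The twisted Yangian $\Yi$ of the pair $(\I,\tau)$ was given a Drinfeld presentation in \cite{LWZ25} for split types ($\tau=\mathrm{id}$) and in \cite{LZ24} for the other quasi-split types. No map to $\Y$ is visible in this presentation. Lu \cite[Theorem 4.1]{Lu25} realized $\Yi$ as a right coideal subalgebra of $\Y$ in the split types other than $\mathsf G_2$. Huang and Lu \cite{HL26} then settled $\mathsf G_2$ and the case $\tau\neq\mathrm{id}$. For related work see \cite{Reg26} on R-matrix presentations and \cite{Lu26} on classification.

Both algebras have shifted versions. Shifted Yangians $\Y_\la$ are indexed by coweights and come with coproducts $\Delta_{\la,\nu}:\Y_{\la+\nu}\to\Y_\la\otimes\Y_\nu$ \cite{FKPRW18}. Shifted twisted Yangians of type $\mathsf{ADE}$ were defined by Lu, Wang and Weekes \cite{LWW25a}, following the dominant type $\mathsf{AI}$ case in \cite{LPTTW25}. They are used to study fixed point loci in affine Grassmannian slices \cite{LWW25b}. Their shifts have the form $\la+\tau\la$, and we write $\Yi_{(\la)}$ for the corresponding algebra. In \S\ref{sec:sty} we extend the definition to the split types $\mathsf{BCFG}$.

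\subsection{The problems}
The embedding theorems just quoted concern the shift zero. We address three questions.
\begin{enumerate}
\item Do the Cartan currents of $\Yi$ lie in the Borel subalgebra of $\Y$?
\item Is a shifted twisted Yangian a subalgebra of a shifted Yangian?
\item For which shifts does the coideal structure survive?
\end{enumerate}
A positive answer to the first is the substance of \cite[Conjecture 5.2]{Lu25}, the Yangian form of a conjecture of Wang and Zhang. Coproducts for shifted twisted Yangians were asked for in \cite[\S1.6]{Lu25}. In all the theorems below, $\g$ and $\tau$ are arbitrary.

\subsection{Estimates in the Borel subalgebra}
Denote the currents of $\Y_\la$ by $\xi_i(u),x_i^\pm(u)$ and those of $\Yi_{(\la)}$ by $h_i(u),b_i(u)$. Let $\N_\la$ be the span of the elements of positive weight in the Borel subalgebra $\Y_\la^{\gge0}$. Put
\[
\Xi_i(u)=\xi_i(u)\xi_{\tau i}(-u),\qquad g_i(u)=1+\frac{\wp_i}{4u}.
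\]
Here $\wp_n=1$ and $\wp_{n+1}=-1$ in type $\mathsf A_{2n}$ with $\tau\ne\mathrm{id}$, and $\wp_i=0$ in all other cases. Congruences between series are read coefficient by coefficient.

\begin{alphatheorem}[Theorem \ref{thm:borel}]\label{A}
Regard $\Yi$ as a subalgebra of $\Y$. Then
\[
h_i(u)\equiv g_i(u)\Xi_i(u)\pmod{\N_0},\qquad
\Delta(h_i(u))\equiv h_i(u)\otimes\Xi_i(u)\pmod{\Yi\otimes\N_0}.
\]
\end{alphatheorem}

For $\tau=\mathrm{id}$ this is \cite[Conjecture 5.2]{Lu25}, which was proved there for $\mathfrak{sl}_2$. The congruences were known modulo the larger space of all elements of positive weight in $\Y$ \cite{Lu25,HL26}. The additional ingredient is short: the Borel subalgebra can be recognized from the coproduct (Lemma \ref{lem:borel}). It is this stronger form that allows us to treat arbitrary coweights below.

\subsection{Embedding into shifted Yangians}
\begin{alphatheorem}[Theorem \ref{thm:embed}]\label{B}
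For every coweight $\la$ there is an injective algebra homomorphism $\varphi_\la:\Yi_{(\la)}\to\Y_\la$ such that
\[
\varphi_\la(h_i(u))\equiv g_i(u)\Xi_i(u),\qquad \varphi_\la(b_i(u))\equiv x_{\tau i}^-(-u)\pmod{\N_\la}.
\]
\end{alphatheorem}

The map $\varphi_0$ is the embedding of \cite{Lu25,HL26}, which we take as input. The route suggested in \cite[\S1.6]{Lu25} goes through a minimalistic presentation of the shifted algebras. We obtain $\varphi_\la$ from $\varphi_0$ by a degeneration instead, so that no Serre relation has to be verified. The degeneration uses the rescaling of generators from the proofs of the PBW theorems in \cite[\S3]{FKPRW18} and \cite[\S2.3]{LWW25a}.

\subsection{Coideal structure}
Identify $\Yi_{(\la)}$ with its image under $\varphi_\la$.

\begin{alphatheorem}[Theorem \ref{thm:coideal}]\label{C}
For any coweights $\la$ and $\nu$,
\[
\Delta_{\la,\nu}\big(\Yi_{(\la+\nu)}\big)\subset\Yi_{(\la)}\otimes\Y_\nu
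\quad\Longleftrightarrow\quad \la\text{ is antidominant}.
\]
\end{alphatheorem}

If the algebras are indexed by their shifts, this gives coproducts $\Yi_{\mu+\nu+\tau\nu}\to\Yi_\mu\otimes\Y_\nu$ for all antidominant shifts $\mu$ and all coweights $\nu$. They satisfy triangular estimates like those in \cite[Theorem 5.1]{Lu25}.

One might hope to remove the antidominance condition by choosing a different embedding or coproduct. For coactions this is impossible. Call a coaction of $\Y$ on $\Yi_{(\la)}$ \emph{triangular} if it satisfies those estimates; see \S\ref{sec:obs} for the definition.

\begin{alphatheorem}[Theorem \ref{thm:obs}]\label{D}
The algebra $\Yi_{(\la)}$ has a triangular coaction of $\Y$ if and only if $\la+\tau\la$ is antidominant.
\end{alphatheorem}

\subsection{Future directions}
The proof of Theorem \ref{D} uses coassociativity. We do not decide whether triangular homomorphisms $\Yi_{\mu+\nu+\tau\nu}\to\Yi_\mu\otimes\Y_\nu$ without this property exist when $\mu$ is not antidominant. In particular, we do not recover the baby coproducts of \cite{LPTTW25}, which concern dominant shifts. It would also be interesting to know whether the coproducts of Theorem \ref{C} descend to the truncations of \cite{LWW25a}.

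\subsection{Organization}
Section \ref{sec:pre} contains the definitions, the results we quote, and a lemma on lowest terms. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{sec:borel}, \ref{sec:embed}, \ref{sec:coideal} and \ref{sec:obs}, respectively.

\section{Shifted Yangians and shifted twisted Yangians}\label{sec:pre}
We work over $\bC$, and write $\{x,y\}=xy+yx$ and $\bN=\{0,1,2,\dots\}$.

\subsection{Lie algebras}
Let $(c_{ij})_{i,j\in\I}$ be the Cartan matrix of $\g$. Denote the simple roots by $\alpha_i$, the set of positive roots by $\Phi^+$, and the height function on the root lattice by $\hgt$. Fix an invariant form and put $a_{ij}=(\alpha_i,\alpha_j)$ and $d_i=\hf a_{ii}$. If $\g$ is simply laced we take $a_{ij}=c_{ij}$. Define numbers $n_i=n_{\tau i}$ by $\sum_in_ia_{ij}=1$ for all $j$.

Choose Chevalley generators $x_i^\pm$ of $\n^\pm$ with $(x_i^+,x_i^-)=1$, and set $\xi_i=[x_i^+,x_i^-]$. Let $\omega$ be the involution $x_i^\pm\mapsto-x_{\tau i}^\mp$. As in \cite[\S2.2]{HL26}, extend the $x_i^\pm$ to root vectors with $(x_\gamma^+,x_\gamma^-)=1$ and $\omega(x_\gamma^\pm)=-x_{\tau\gamma}^\mp$. The elements
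\[
y_\gamma=x_{\tau\gamma}^+-x_\gamma^-\qquad(\gamma\in\Phi^+)
\]
are fixed by $\omega$. If $\gamma$ and $\gamma+\alpha_i$ are positive roots, comparison of weights gives
\begin{equation}\label{yy}
[y_{\alpha_i},y_\gamma]\in\bC^\times y_{\gamma+\alpha_i}+\bC y',\qquad
y'=\begin{cases}
y_{\gamma-\alpha_{\tau i}}&\text{if }\gamma-\alpha_{\tau i}\in\Phi^+,\\
\xi_i-\xi_{\tau i}&\text{if }\gamma=\alpha_{\tau i},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For a coweight $\la$ we write $\la_i=\langle\la,\alpha_i\rangle\in\bZ$. It is dominant if all $\la_i\gge0$ and antidominant if all $\la_i\lle0$.

\subsection{Shifted Yangians}
The references for this subsection are \cite[\S\S3--4]{FKPRW18} and, for arbitrary type, \cite[\S2]{HZ24}. The algebra $\Y_\la$ has generators $x_{i,r}^\pm$ ($r\in\bN$) and $\xi_{i,r}$ ($r\in\bZ$). Put $x_i^\pm(u)=\sum_rx_{i,r}^\pm u^{-r-1}$ and $\xi_i(u)=\sum_r\xi_{i,r}u^{-r-1}$. The relations are
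\begin{gather}
\xi_i(u)=u^{\la_i}+(\text{lower powers of }u),\label{Ynorm}\\
[\xi_{i,r},\xi_{j,s}]=0,\qquad[x_{i,r}^+,x_{j,s}^-]=\delta_{ij}\xi_{i,r+s},\label{Y1}\\
[\xi_{i,r+1},x_{j,s}^\pm]-[\xi_{i,r},x_{j,s+1}^\pm]=\pm\hf a_{ij}\{\xi_{i,r},x_{j,s}^\pm\},\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]-[x_{i,r}^\pm,x_{j,s+1}^\pm]=\pm\hf a_{ij}\{x_{i,r}^\pm,x_{j,s}^\pm\},\label{Y3}\\
\Sym_{r_1,\dots,r_m}\ad(x_{i,r_1}^\pm)\cdots\ad(x_{i,r_m}^\pm)(x_{j,s}^\pm)=0\qquad(i\ne j,\ m=1-c_{ij}).\label{Y4}
\end{gather}
Here $\Sym$ is the sum over all permutations of the indicated indices. Write
\[
\xi_i(u)=u^{\la_i}\exp\Big(\sum_{r\gge1}p_{i,r}u^{-r}\Big),\qquad t=\sum_in_ip_{i,2}.
\]
Then $[p_{i,2},x_{j,r}^\pm]=\pm a_{ij}x_{j,r+1}^\pm$, and so $[t,x_{j,r}^\pm]=\pm x_{j,r+1}^\pm$.

Multiplication gives a triangular decomposition $\Y_\la\cong\Y^-\otimes\Y^0\otimes\Y^+$. The factor $\Y^0$ is the polynomial ring in the $p_{i,r}$, and $\Y^\pm$ is the algebra presented by \eqref{Y3}--\eqref{Y4}. The three factors do not depend on $\la$. The homomorphisms $\U(\n^\pm)\to\Y^\pm$, $x_i^\pm\mapsto x_{i,0}^\pm$, define elements $x_\gamma^\pm$ of every $\Y_\la$.

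Grade $\Y_\la$ by \emph{height}, giving $x_{i,r}^\pm$ height $\pm1$ and $\xi_{i,r}$ height $0$. We write $\Y_\la\langle n\rangle$ for the part of height $n$, and $\Y_\la\langle{>}n\rangle$, $\Y_\la\langle{\gge}n\rangle$ for the evident sums. Thus
\[
\Y_\la^{\gge0}=\Y^0\Y^+,\qquad\N_\la=\Y_\la^{\gge0}\cap\Y_\la\pos .
\]
Let $\cS\subset\Y^0$ be the subalgebra generated by the coefficients of all $\Xi_i(u)$. Equivalently, it is generated by the linear forms $p_{i,r}+(-1)^rp_{\tau i,r}$.

The Yangian is $\Y=\Y_0$, with coproduct $\Delta$ and counit $\epsilon$. It contains $\U(\g)$ and is locally finite under the adjoint action of $\g$. The \emph{loop degree} is the filtration in which $x_{i,r}^\pm$ and $\xi_{i,r}$ have degree $r$, for $r\in\bN$. The associated graded Hopf algebra is $\U(\g[z])$.

For dominant $\zeta,\eta$ there is an injective homomorphism $\iota_{\zeta,\eta}:\Y_\la\to\Y_{\la-\zeta-\eta}$ given by
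\[
x_{i,r}^+\mapsto x_{i,r+\zeta_i}^+,\qquad x_{i,r}^-\mapsto x_{i,r+\eta_i}^-,\qquad p_{i,r}\mapsto p_{i,r}.
\]

\begin{thm}[\cite{FKPRW18,HZ24}]\label{thm:FKPRW}
There are homomorphisms $\Delta_{\la,\nu}:\Y_{\la+\nu}\to\Y_\la\otimes\Y_\nu$ such that $\Delta_{0,0}=\Delta$ and
\begin{equation}\label{compat}
\Delta_{\la-\zeta,\nu-\eta}\circ\iota_{\zeta,\eta}=(\iota_{\zeta,0}\otimes\iota_{0,\eta})\circ\Delta_{\la,\nu}.
\end{equation}
If $\la$ and $\nu$ are antidominant, then $\Delta_{\la,\nu}(x_{i,r}^+)=x_{i,r}^+\otimes1$ for $r<-\la_i$, and $\Delta_{\la,\nu}(x_{i,r}^-)=1\otimes x_{i,r}^-$ for $r<-\nu_i$. Coassociativity holds when the middle coweight is antidominant.
\end{thm}

By \eqref{compat} and the usual formulas for $\Delta$, the $p_{i,1}$ are primitive and
\begin{equation}\label{Dt}
\Delta_{\la,\nu}(t)=t\otimes1+1\otimes t-\sum_{\gamma\in\Phi^+}\hgt(\gamma)\,x_\gamma^-\otimes x_\gamma^+
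\end{equation}
for all $\la,\nu$. For antidominant $\la$, put $\varepsilon_\gamma^\la=1$ if $\langle\la,\gamma\rangle=0$ and $\varepsilon_\gamma^\la=0$ otherwise. When both $\la$ and $\nu$ are antidominant, the theorem gives
\begin{equation}\label{Dx}
\Delta_{\la,\nu}(x_\gamma^+)=x_\gamma^+\otimes1+\varepsilon_\gamma^\la\,1\otimes x_\gamma^+,\qquad
\Delta_{\la,\nu}(x_\gamma^-)=\varepsilon_\gamma^\nu\,x_\gamma^-\otimes1+1\otimes x_\gamma^-,
\end{equation}
first for simple roots and then, by taking brackets, for all $\gamma\in\Phi^+$.

\begin{lem}\label{lem:cop}
For all $\la$ and $\nu$,
\begin{align*}
\Delta_{\la,\nu}(\xi_i(u))&\equiv\xi_i(u)\otimes\xi_i(u)&&\pmod{\Y_\la\otimes\N_\nu},\\
\Delta_{\la,\nu}(x_{i,r}^-)&\equiv1\otimes x_{i,r}^-+\sum_{s\gge0}x_{i,s}^-\otimes\xi_{i,r-1-s}&&\pmod{\Y_\la\otimes\N_\nu},\\
\Delta_{\la,\nu}(x_{i,r}^+)&\equiv x_{i,r}^+\otimes1+\sum_{s\gge0}\xi_{i,r-1-s}\otimes x_{i,s}^+&&\pmod{\Y_\la\otimes(\N_\nu\cap\Y_\nu\langle{>}1\rangle)}.
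\end{align*}
In particular, $\Delta_{\la,\nu}(\Y_{\la+\nu}^{\gge0})\subset\Y_\la\otimes\Y_\nu^{\gge0}$.
\end{lem}
\begin{proof}
By \cite[Lemma 2.5]{HZ24}, the first line holds, and $\Delta_{\la,\nu}(x_{i,r}^+)$ and $\Delta_{\la,\nu}(x_{i,r}^-)-1\otimes x_{i,r}^-$ lie in $\Y_\la\otimes\Y_\nu^{\gge0}$. For antidominant $\la,\nu$, the displayed terms follow from \eqref{Dx} by induction on $r$, on bracketing with \eqref{Dt}. The general case then follows from \eqref{compat}.
\end{proof}

\subsection{Shifted twisted Yangians}\label{sec:sty}
\begin{dfn}\label{def:sty}
Suppose that $\g$ is simply laced or that $\la$ is antidominant. The algebra $\Yi_{(\la)}$ is generated by the coefficients of $h_i(u)=\sum_{r\in\bZ}h_{i,r}u^{-r-1}$ and $b_i(u)=\sum_{r\in\bN}b_{i,r}u^{-r-1}$, for $i\in\I$, subject to
\begin{gather}
h_i(u)=u^{\la_i}(-u)^{\la_{\tau i}}+(\text{lower powers of }u),\label{norm}\\
h_{\tau i}(u)=h_i(-u),\qquad[h_{i,r},h_{j,s}]=0,\label{hh}\\
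\begin{split}
[h_{i,r+2},b_{j,s}]-[h_{i,r},b_{j,s+2}]={}&\hf(a_{ij}-a_{\tau i,j})\{h_{i,r+1},b_{j,s}\}\\
&+\hf(a_{ij}+a_{\tau i,j})\{h_{i,r},b_{j,s+1}\}+\tfrac14a_{ij}a_{\tau i,j}[h_{i,r},b_{j,s}],
\end{split}\label{hb}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]=\hf a_{ij}\{b_{i,r},b_{j,s}\}-2\delta_{\tau i,j}(-1)^rh_{j,r+s+1},\label{bb}
\end{gather}
and the following Serre relations. If $\g$ is simply laced, then $[b_{i,r},b_{j,s}]=\delta_{\tau i,j}(-1)^rh_{j,r+s}$ for $c_{ij}=0$, while for $c_{ij}=-1$ the element $\Sym_{r,r'}[b_{i,r},[b_{i,r'},b_{j,s}]]$ equals
\[
\begin{cases}
(-1)^r\sum_{k\gge0}4^{-k}\big([h_{i,r+r'-2k-1},b_{j,s+1}]-\{h_{i,r+r'-2k-1},b_{j,s}\}\big)&\text{if }\tau i=i,\\[2pt]
4\Sym_{r,r'}(-1)^r\sum_{k\gge0}3^{-k-1}[b_{i,r'+k},h_{j,r+s-k}]&\text{if }\tau i=j,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
If $\g$ is not simply laced, put $X=\ad b_{i,0}$ and $e=d_ih_{i,-1}$. Then $b_{j,s}$ is annihilated by
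\[
X,\qquad X^2+e,\qquad X(X^2+4e),\qquad(X^2+e)(X^2+9e)
\]
for $c_{ij}=0,-1,-2,-3$, respectively.
\end{dfn}

In type $\mathsf{ADE}$ this is the algebra with shift $\la+\tau\la$ from \cite[Definition 2.2]{LWW25a}, normalized as in \cite[Remark 2.3]{LWW25a}, with $h_{i,r}=H_i^{(r+1)}$ and $b_{i,r}=B_i^{(r+1)}$. The key feature of the presentation is that every relation except \eqref{norm} is homogeneous for
\begin{equation}\label{homog}
\deg b_{i,r}=\alpha_{\tau i},\qquad\deg h_{i,r}=\alpha_i+\alpha_{\tau i}.
\end{equation}

For dominant $\eta$, consider the substitution
\begin{equation}\label{shift}
b_{i,r}\mapsto(-1)^{\eta_{\tau i}}b_{i,r+\eta_{\tau i}},\qquad h_i(u)\mapsto u^{\eta_i}(-u)^{\eta_{\tau i}}h_i(u).
\end{equation}
It preserves \eqref{hh}--\eqref{bb} and the simply laced Serre relations. Hence in type $\mathsf{ADE}$ it defines a homomorphism $\Yi_{(\la)}\to\Yi_{(\la-\eta)}$; cf.\ \cite[\S2.1]{LWW25a}.

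Let $\la^+$ be the coweight with $\la^+_i=\max(\la_i,0)$. If $\g$ is not simply laced and $\la$ is not antidominant, we \emph{define} $\Yi_{(\la)}$ as the subalgebra of $\Yi_{(\la-\la^+)}$ whose generators $b_{i,r},h_{i,r}$ are given by the right-hand sides of \eqref{shift} with $\eta=\la^+$. These generators satisfy \eqref{norm}--\eqref{bb}.

In all cases, write
\[
h_i(u)=u^{\la_i}(-u)^{\la_{\tau i}}\exp\Big(\sum_{r\gge1}q_{i,r}u^{-r}\Big),\qquad T=\hf\sum_in_iq_{i,2}.
\]
Then $q_{\tau i,r}=(-1)^rq_{i,r}$. The first two nontrivial cases of \eqref{hb} give
\begin{equation}\label{Tb}
[q_{i,2},b_{j,r}]=(a_{ij}+a_{\tau i,j})b_{j,r+1},\qquad[T,b_{j,r}]=b_{j,r+1}.
\end{equation}
By \eqref{Tb} and \eqref{bb}, for antidominant $\la$ the algebra $\Yi_{(\la)}$ is generated by $T$, the $b_{i,0}$ and the $h_{i,0}$.

The algebra $\Yi=\Yi_{(0)}$ is the twisted Yangian of \cite{LWZ25,LZ24}. In types $\mathsf{BCFG}$ only the Serre relations with $s=0$ are imposed there. The others follow by applying $\ad q$, where $q$ is a combination of the $q_{k,2}$ that commutes with $b_{i,0}$ and satisfies $[q,b_{j,s}]=b_{j,s+1}$.

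We use the following part of the results of Lu and of Huang and Lu.

\begin{thm}[{\cite[Theorems 4.1 and 5.1]{Lu25}, \cite{HL26}}]\label{thm:known}
There is an injective homomorphism $\varphi:\Yi\to\Y$ with $\Delta(\varphi(\Yi))\subset\varphi(\Yi)\otimes\Y$ and
\begin{gather*}
\varphi(b_{i,0})=x_i^+-x_{\tau i}^-,\qquad\varphi(h_{i,0})=\xi_i-\xi_{\tau i}+\tfrac14\wp_i,\\
\varphi(h_i(u))\equiv g_i(u)\Xi_i(u)\pmod{\Y\pos}.
\end{gather*}
Moreover, $\varphi(h_{i,1})-\xi_{i,1}-\xi_{\tau i,1}$ is a sum of elements of $\U(\g)$ of even height.
\end{thm}

\subsection{Lowest terms}
Let $\Yi^0\subset\Yi_{(\la)}$ be the subalgebra generated by the $h_{i,r}$. Fix a basis $M$ of $\Y^-$ that consists of homogeneous elements and contains $1$. Express each $m\in M$ as a homogeneous noncommutative polynomial in the $x_{j,r}^-$. Let $b_m\in\Yi_{(\la)}$ be the result of substituting $(-1)^{r+1}b_{\tau j,r}$ for $x_{j,r}^-$.

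\begin{lem}\label{lem:span}
In the situation of Definition \ref{def:sty},
\begin{equation}\label{span}
\Yi_{(\la)}=\sum_{m\in M}b_m\,\Yi^0.
\end{equation}
\end{lem}
\begin{proof}
We follow \cite[\S2.2]{LWW25a}. Induction on $r$ in \eqref{hb} shows that $h_{i,r}b_{j,s}\in\sum_kb_{j,k}\Yi^0$. So the algebra is spanned by words in the $b_{j,s}$ multiplied on the right by elements of $\Yi^0$. Filter it by the length of the word. The symbols of the $b_{j,s}$ satisfy \eqref{bb} and the Serre relations with all terms involving $h$ deleted. Let $L$ be the algebra presented by these shortened relations. It suffices to show that the surjection $L\to\Y^-$, $b_{j,r}\mapsto(-1)^{r+1}x_{\tau j,r}^-$, is bijective.

In the simply laced case the two presentations coincide. In the other cases, filter $L$ by $\deg b_{j,r}=r$. In $\gr L$ the bracket $[b_{i,r},b_{j,s}]$ depends on $r,s$ only through $r+s$, and hence it vanishes for $i=j$. For $i\ne j$ and $m=1-c_{ij}$ it follows that
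\[
\ad(b_{i,r_1})\cdots\ad(b_{i,r_m})(b_{j,s})=\ad(b_{i,0})^m(b_{j,s+r_1+\dots+r_m})=0
\]
in $\gr L$. These are the defining relations of $\U(\n^-[z])\cong\gr\Y^-$ (see \cite{Lev93}). Thus $\gr L\to\gr\Y^-$ is bijective, and so is $L\to\Y^-$.
\end{proof}

The \emph{lowest term} of a nonzero element of $\Y_\la$ is its nonzero component of least height.

\begin{lem}\label{lem:low}
Assume \eqref{span}. Let $\psi:\Yi_{(\la)}\to\Y_\la$ be a homomorphism such that
\[
\psi(h_i(u))\equiv g_i(u)\Xi_i(u)\pmod{\Y_\la\pos},\qquad\psi(b_i(u))\equiv x_{\tau i}^-(-u)\pmod{\Y_\la\nn}.
\]
Then $\psi$ is injective and the sum \eqref{span} is direct. The lowest terms of the nonzero elements of the image are exactly the nonzero homogeneous elements of $\Y^-\cS$. In particular, the image meets $\Y_\la\pos$ in zero.
\end{lem}
\begin{proof}
For $a\in\Yi^0$ let $\bar a$ be the height zero component of $\psi(a)$. The homomorphism $a\mapsto\bar a$ sends $q_{i,r}$ to $p_{i,r}+(-1)^rp_{\tau i,r}$ plus a constant. Since $q_{\tau i,r}=(-1)^rq_{i,r}$, it is an isomorphism $\Yi^0\to\cS$.

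Let $a=\sum_mb_ma_m$ with $a_m\in\Yi^0$ not all zero, and let $n$ be the least height of an $m$ with $a_m\ne0$. Then $\psi(a)\equiv\sum_{\hgt m=n}m\,\bar a_m$ modulo $\Y_\la\langle{>}n\rangle$. This sum is nonzero by the triangular decomposition, and all the assertions follow.
\end{proof}

\section{Estimates in the Borel subalgebra}\label{sec:borel}
\subsection{The estimates}
In this section we identify $\Yi$ with $\varphi(\Yi)$.

\begin{thm}\label{thm:borel}
\begin{enumerate}
\item We have $h_i(u)\equiv g_i(u)\Xi_i(u)$ modulo $\N_0$, and $\Delta(h_i(u))\equiv h_i(u)\otimes\Xi_i(u)$ modulo $\Yi\otimes\N_0$.
\item There are $\kappa\in\bC$ and $w\in[\n^+,\n^+]$ such that
\begin{equation}\label{Z}
T=t+Z+\kappa,\qquad Z=\hf\sum_{\gamma\in\Phi^+}\hgt(\gamma)\,x_{\tau\gamma}^+x_\gamma^++w.
\end{equation}
\item We have $b_i(u)\equiv x_{\tau i}^-(-u)$ modulo $\N_0$.
\end{enumerate}
\end{thm}

The new assertion is (1). Parts (2) and (3) put the formulas and estimates of \cite{Lu25,HL26} into the form needed later, and we include their short derivation. In split type, $w=0$ and $\kappa=0$.

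Let $\partial_j$ be the derivation of $\U(\n^+)$ that sends $x_k^+$ to $\delta_{jk}$ and kills $[\n^+,\n^+]$. By \eqref{Z},
\begin{equation}\label{dZ}
\partial_j(Z)=x_{\tau j}^+.
\end{equation}

\subsection{Recognizing the Borel subalgebra}
\begin{lem}\label{lem:borel}
Let $y\in\Y$.
\begin{enumerate}
\item If $\Delta(y)\in\Y\otimes\Y\nn$, then $y\in\Y^{\gge0}$.
\item If $\Delta(y)-y\otimes1\in\Y\otimes\Y\pos$, then $y\in\Y^+$.
\end{enumerate}
\end{lem}
\begin{proof}
For $v\in\Y^{\gge0}$ let $\Delta'(v)$ be the component of $\Delta(v)$ in $\Y\otimes\Y\langle0\rangle$. By Lemma \ref{lem:cop}, $\Delta'$ is a homomorphism $\Y^{\gge0}\to\Y\otimes\Y^0$ with $\Delta'(x_{i,r}^+)=x_{i,r}^+\otimes1$ and $\Delta'(\xi_i(u))=\xi_i(u)\otimes\xi_i(u)$. It is injective because $(1\otimes\epsilon)\Delta'=\mathrm{id}$.

(1) We may assume $y\neq0$. Write $y=\sum_{m\in M}mv_m$ with $v_m\in\Y^{\gge0}$, and let $n$ be the least height of an $m$ with $v_m\ne0$. By Lemma \ref{lem:cop}, $\Delta(m)\equiv1\otimes m$ modulo $\Y\otimes\Y\langle{>}\hgt m\rangle$. So the component of $\Delta(y)$ in $\Y\otimes\Y\langle n\rangle$ is
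\[
\sum_{\hgt m=n}(1\otimes m)\Delta'(v_m).
\]
It is nonzero by the triangular decomposition. The hypothesis forces $n=0$.

(2) By (1) we can write $y=\sum_kv_kf_k$, with $f_k\in\Y^0$ and linearly independent $v_k\in\Y^+$. The equality $\Delta'(y)=y\otimes1$ gives $\Delta'(f_k)=f_k\otimes1$. Applying $\epsilon\otimes1$, we find $f_k=\epsilon(f_k)\in\bC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:borel}}\label{sec:pfborel}
Taking logarithms in Theorem \ref{thm:known} gives $T=t+Z+\kappa$, where $\kappa\in\bC$ and $Z$ is a sum of elements of $\U(\g)$ of positive even height. By \eqref{Tb} and induction, $b_{i,r}\equiv(-1)^{r+1}x_{\tau i,r}^-$ modulo $\Y\nn$. Lemma \ref{lem:low} therefore applies, and $\Yi\cap\Y\pos=0$.

(1) We start as in \cite[\S5.3]{Lu25}, where the argument is credited to \cite{Prz23}. Write $h_i(u)=g_i(u)\Xi_i(u)+\theta(u)$ and set
\[
E(u)=\Delta(h_i(u))-h_i(u)\otimes\Xi_i(u).
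\]
The coefficients of $E(u)$ lie in $\Yi\otimes\Y$. By Lemma \ref{lem:cop}, $E(u)$ is congruent modulo $\Y\otimes\Y\pos$ to $\Delta(\theta(u))-\theta(u)\otimes\Xi_i(u)$, in which every term has positive total height. For $n\lle0$, the component of $E(u)$ in $\Y\otimes\Y\langle n\rangle$ thus has its first factors in $\Yi\cap\Y\pos=0$. Hence $E(u)$ has coefficients in $\Yi\otimes\Y\pos$.

In particular $\Delta(h_{i,r})\in\Y\otimes\Y\nn$, and Lemma \ref{lem:borel}(1) gives $h_{i,r}\in\Y^{\gge0}$. This proves the first congruence. By Lemma \ref{lem:cop} the coefficients of $E(u)$ now lie in $\Y\otimes\Y^{\gge0}$ as well, which proves the second.

(2) By (1), $\Delta(T)\equiv T\otimes1+1\otimes t$ modulo $\Y\otimes\Y\pos$. With \eqref{Dt} this gives $\Delta(Z)\equiv Z\otimes1$. So $Z\in\Y^+\cap\U(\g)=\U(\n^+)$ by Lemma \ref{lem:borel}(2). Define $w\in\U(\n^+)$ by \eqref{Z}. Using \eqref{Dt} again,
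\[
\Delta(w)-w\otimes1-1\otimes w=\Delta(T)-T\otimes1-1\otimes(t+Z)-\sum_\gamma\hgt(\gamma)\,y_\gamma\otimes x_\gamma^+.
\]
The left side lies in $\Y\pos\otimes\Y$. The right side lies in $\Yi\otimes\Y$, since $y_\gamma\in\Yi$ by \eqref{yy}. Both sides therefore vanish, and $w\in\n^+$. The components of $w$ have even height, so $w\in[\n^+,\n^+]$.

(3) The derivation $\ad(t+Z)$ preserves $\N_0$. Also $[Z,x_{j,r}^-]\in\N_0$, because $Z\in\Y^+$ has only components of height at least $2$. The claim follows from \eqref{Tb} by induction. \qed

\section{Embedding into shifted Yangians}\label{sec:embed}
\subsection{The embedding}
Since $Z\in\U(\n^+)$, the element $t+Z$ makes sense in every $\Y_\la$. It is preserved by the maps $\iota_{0,\eta}$.

\begin{thm}\label{thm:embed}
For every coweight $\la$ there is an injective homomorphism $\varphi_\la:\Yi_{(\la)}\to\Y_\la$, with $\varphi_0=\varphi$, such that the following hold.
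\begin{enumerate}
\item We have $\varphi_\la(T)=t+Z+\kappa$ and
\begin{equation}\label{est}
\varphi_\la(h_i(u))\equiv g_i(u)\Xi_i(u),\qquad\varphi_\la(b_i(u))\equiv x_{\tau i}^-(-u)\pmod{\N_\la}.
\end{equation}
\item If $\la$ is antidominant, then $\varphi_\la(b_{i,0})=\delta_{\la_{\tau i},0}\,x_i^+-x_{\tau i}^-$.
\item If $\eta$ is dominant and $\la-\eta$ is antidominant, then $\iota_{0,\eta}$ maps the image of $\varphi_\la$ into the image of $\varphi_{\la-\eta}$, acting on the generators by \eqref{shift}.
\item We have $\Yi_{(\la)}=\bigoplus_{m\in M}b_m\Yi^0$, and the image of $\varphi_\la$ meets $\Y_\la\pos$ in zero.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{sec:pfembed}.

\subsection{A rigidity lemma}
The next lemma adapts an idea from the construction of the meromorphic R-matrix in \cite{GTLW21}. There, $\ad t$ is inverted on nonzero weight spaces after a translation of the spectral parameter.

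\begin{lem}\label{lem:rigid}
An element of $\Y_\la\pos$ that commutes with $t+Z$ is zero.
\end{lem}
\begin{proof}
Otherwise its lowest term $y$ has height $n>0$ and commutes with $t$. The rules
\[
\partial(x_{i,r}^\pm)=r\,x_{i,r-1}^\pm,\qquad\partial(\xi_{i,r})=r\,\xi_{i,r-1}
\]
respect \eqref{Ynorm}--\eqref{Y4} and define a locally nilpotent derivation of $\Y_\la$. The derivation $[\partial,\ad t]$ multiplies each generator by its height, so it acts by $n$ on $\Y_\la\langle n\rangle$. Let $k$ be maximal with $\partial^ky\ne0$. Then
\[
0=\partial^{k+1}[t,y]=[t,\partial^{k+1}y]+(k+1)n\,\partial^ky=(k+1)n\,\partial^ky,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}\label{sec:pfembed}
\subsubsection*{\bf Step 1} We pass to a homogeneous form of $\varphi$.

Let $\widetilde\Y$ be the algebra defined by \eqref{Y1}--\eqref{Y4} and $\xi_{i,r}=0$ for $r<-1$. Let $\Y[c]$ be the polynomial ring over $\Y$ in central variables $c_i$, $i\in\I$. As in \cite[\S3]{FKPRW18}, the assignment
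\[
x_{i,r}^+\mapsto x_{i,r}^+,\qquad x_{i,r}^-\mapsto c_ix_{i,r}^-,\qquad\xi_i(u)\mapsto c_i\xi_i(u)
\]
embeds $\widetilde\Y$ into $\Y[c]$. Indeed, triangularly ordered PBW monomials span $\widetilde\Y$ and have linearly independent images. We identify $\widetilde\Y$ with its image.

For antidominant $\la$, the algebra $\Y_\la$ is a quotient of $\widetilde\Y$. The quotient map $\pi_\la$ is given by
\[
x_{i,r}^+\mapsto x_{i,r}^+,\qquad c_ix_{i,r}^-\mapsto x_{i,r}^-,\qquad c_i\xi_i(u)\mapsto\xi_i(u).
\]
In particular $\pi_\la(c_i)=\delta_{\la_i,0}$. The triangular decomposition shows that $\pi_\la$ maps $\widetilde\Y\cap\N_0[c]$ into $\N_\la$.

The derivation $\ad t$ of $\Y[c]$ preserves $\widetilde\Y$, and $\pi_\la$ intertwines it with the derivation $\ad t$ of $\Y_\la$. Both facts are clear on generators. Since $Z\in\widetilde\Y$ and $\pi_\la(Z)=Z$, the same holds for $\ad(t+Z)$. Now put
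\[
\tilde b_{i,r}=c_{\tau i}\,\varphi(b_{i,r}),\qquad\tilde h_{i,r}=c_ic_{\tau i}\,\varphi(h_{i,r}).
\]
By homogeneity for \eqref{homog}, these elements satisfy every relation of Definition \ref{def:sty} except \eqref{norm}. Moreover,
\begin{equation}\label{tilde}
[t+Z,\tilde b_{i,r}]=\tilde b_{i,r+1},\qquad[t+Z,\tilde h_{i,r}]=0.
\end{equation}

All of them belong to $\widetilde\Y$. For $\tilde b_{i,0}$, and for $\tilde h_{i,r}$ with $r\lle0$, this is read off from Theorem \ref{thm:known}. It follows for all $\tilde b_{i,r}$ by \eqref{tilde}, and then for $\tilde h_{i,r}$ with $r\gge1$ by \eqref{bb}.

\subsubsection*{\bf Step 2} Let $\la$ be antidominant. Define
\[
\varphi_\la(b_{i,r})=\pi_\la(\tilde b_{i,r}),\qquad\varphi_\la(h_{i,r})=\pi_\la(\tilde h_{i,r}).
\]
These elements satisfy (2), and they satisfy \eqref{est} by Theorem \ref{thm:borel}. The only relation left to check is \eqref{norm}.

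Write $\varphi_\la(h_i(u))=g_i(u)\Xi_i(u)+\theta(u)$, where $\theta(u)$ has coefficients in $\N_\la$. The first summand has leading term $u^{\la_i}(-u)^{\la_{\tau i}}$. So for $k\gge\la_i+\la_{\tau i}$ its coefficient of $u^k$ is a scalar. By \eqref{tilde}, the coefficient of $u^k$ in $\theta(u)$ then commutes with $t+Z$, and it vanishes by Lemma \ref{lem:rigid}. Thus \eqref{norm} holds and $\varphi_\la$ is a homomorphism.

In the same way, $\varphi_\la(T)-(t+Z+\kappa)$ lies in $\N_\la$ by \eqref{est} and commutes with $t+Z$, so it is zero. Injectivity and (4) follow from Lemmas \ref{lem:span} and \ref{lem:low}.

\subsubsection*{\bf Step 3} We prove (3) for antidominant $\la$. It is enough to treat the case $\eta_k=\delta_{jk}$ for some $j\in\I$.

The series $\iota_{0,\eta}\varphi_\la(h_i(u))$ and $u^{\eta_i}(-u)^{\eta_{\tau i}}\varphi_{\la-\eta}(h_i(u))$ commute with $t+Z$ and agree modulo $\N_{\la-\eta}$. They are equal by Lemma \ref{lem:rigid}.

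For the $b_{i,r}$ it suffices to consider $r=0$ and then apply $\ad(t+Z)$. If $\tau i\ne j$, the claim is immediate from (2). Let $\tau i=j$. In $\Y_{\la-\eta}$ we have $\xi_{j,0}=\delta_{\la_j,0}$, so $[\,\cdot\,,x_j^-]$ acts on $\U(\n^+)$ as $\delta_{\la_j,0}\,\partial_j$. Since $\varphi_{\la-\eta}(b_{i,0})=-x_j^-$, formula \eqref{dZ} gives
\[
-\varphi_{\la-\eta}(b_{i,1})=[t+Z,x_j^-]=-x_{j,1}^-+\delta_{\la_j,0}\,x_i^+=\iota_{0,\eta}\varphi_\la(b_{i,0}),
\]
as required.

\subsubsection*{\bf Step 4} Let $\la$ be arbitrary and put $\eta=\la^+$. Let $\psi$ be the composite of the map $\Yi_{(\la)}\to\Yi_{(\la-\eta)}$ given by \eqref{shift} with $\varphi_{\la-\eta}$.

The subalgebra $\iota_{0,\eta}(\Y_\la)$ contains the whole Borel subalgebra $\Y_{\la-\eta}^{\gge0}$, and it contains $x_{j,r}^-$ for $r\gge\eta_j$. By \eqref{est} for $\la-\eta$, it therefore contains the image of $\psi$. Define $\varphi_\la=\iota_{0,\eta}^{-1}\circ\psi$. Property (1) is inherited from $\varphi_{\la-\eta}$. Property (3) holds for $\la^+$ by construction. Any other coweight allowed in (3) exceeds $\la^+$ by a dominant coweight, so the general case follows from Step 3.

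If $\g$ is simply laced, injectivity and (4) follow from Lemmas \ref{lem:span} and \ref{lem:low}. If not, $\varphi_\la$ is injective by the definition of $\Yi_{(\la)}$, and it remains to prove \eqref{span}. Let $0\ne a\in\Yi_{(\la)}$. The lowest term of $\psi(a)$ lies in $\Y^-\cS$, by Lemma \ref{lem:low} for $\la-\eta$. The map $\iota_{0,\eta}$ is injective on $\Y^-$ and is the identity on $\Y^0$ and $\Y^+$. So the lowest term of $\varphi_\la(a)$ lies in $\Y^-\cS$ too. By \eqref{est} we can cancel it by subtracting from $a$ an element of $\sum_mb_m\Yi^0$, without creating terms of smaller height. The height of the lowest term increases at each such step and never exceeds $0$, so the process ends with the zero element. This proves \eqref{span}, and Lemma \ref{lem:low} gives (4). \qed

\begin{rem}
In split type, the formula for $\varphi(h_{i,1})$ in \cite[Theorem 4.1]{Lu25} persists for every $\la$:
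\[
\varphi_\la(q_{i,2})=2p_{i,2}+\sum_{\gamma\in\Phi^+}(\gamma,\alpha_i)(x_\gamma^+)^2.
\]
Indeed, the bracket of the right side with $t+Z$ is an element of $\Y^+$ that does not depend on $\la$, and it vanishes for $\la=0$. Now apply Lemma \ref{lem:rigid} to the difference of the two sides.
\end{rem}

\section{Coideal structures}\label{sec:coideal}
\subsection{Shifted coproducts}
We identify $\Yi_{(\la)}$ with its image in $\Y_\la$. For a series $f(u)$, let $f(u)_{<0}$ be its part in negative powers of $u$.

\begin{thm}\label{thm:coideal}
Let $\la$ and $\nu$ be coweights. The inclusion $\Delta_{\la,\nu}(\Yi_{(\la+\nu)})\subset\Yi_{(\la)}\otimes\Y_\nu$ holds if and only if $\la$ is antidominant. In that case, modulo $\Yi_{(\la)}\otimes\N_\nu$,
\begin{align}
\Delta_{\la,\nu}(h_i(u))&\equiv h_i(u)\otimes\Xi_i(u),\label{Dh}\\
\Delta_{\la,\nu}(b_i(u))&\equiv\big(b_i(u)\otimes\xi_{\tau i}(-u)\big)_{<0}+1\otimes x_{\tau i}^-(-u).\label{Db}
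\end{align}
\end{thm}

The proof is given in \S\ref{sec:pfcoideal}. By Theorem \ref{thm:FKPRW}, the two resulting maps
\[
\Yi_{(\la+\nu+\nu')}\to\Yi_{(\la)}\otimes\Y_\nu\otimes\Y_{\nu'}
\]
coincide whenever $\la$ and $\nu$ are antidominant.

\subsection{Tensor products of modules}
\begin{cor}
Let $\la$ be antidominant. Let $W$ and $V$ be finite-dimensional modules over $\Yi_{(\la)}$ and $\Y_\nu$. Then $W\otimes V$ is a $\Yi_{(\la+\nu)}$-module. Counted with multiplicity, the joint eigenvalues of the $h_i(u)$ on it are the tuples $\big(f_i(u)v_i(u)v_{\tau i}(-u)\big)_{i\in\I}$, where $(f_i(u))$ and $(v_i(u))$ run over the joint eigenvalues of the $h_i(u)$ on $W$ and of the $\xi_i(u)$ on $V$.
\end{cor}
\begin{proof}
Decompose $V$ into generalized eigenspaces of $\sum_in_ip_{i,1}$. These are preserved by $\Y^0$, while an element of height $n$ increases the eigenvalue by $n$. So by \eqref{Dh} the action of $h_i(u)$ is block triangular, with diagonal part $h_i(u)\otimes\Xi_i(u)$.
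\end{proof}

\subsection{Proof of Theorem \ref{thm:coideal}}\label{sec:pfcoideal}
\subsubsection{} Suppose first that $\la$ and $\nu$ are both antidominant. For $\gamma=\sum_ik_i\alpha_i$ put $c^\gamma=\prod_ic_i^{k_i}$. Then $c^\gamma y_\gamma\in\widetilde\Y$ for $\gamma\in\Phi^+$, and we set
\[
y_\gamma^\la=\pi_\la(c^\gamma y_\gamma)=\varepsilon_\gamma^\la\,x_{\tau\gamma}^+-x_\gamma^-.
\]
We claim that $y_\gamma^\la\in\Yi_{(\la)}$. For simple roots, $y_{\alpha_i}^\la=b_{\tau i,0}$. To proceed by induction on the height, multiply \eqref{yy} by $c^{\gamma+\alpha_i}$ and apply $\pi_\la$. The term $y'$ contributes a multiple of $y_{\gamma-\alpha_{\tau i}}^\la$, or a multiple of $\pi_\la(c_ic_{\tau i}(\xi_i-\xi_{\tau i}))\in h_{i,0}+\bC$, or nothing. This proves the claim.

By \eqref{Dt}, \eqref{Dx} and \eqref{Z}, the following hold modulo $1\otimes\Y_\nu$:
\[
\Delta_{\la,\nu}(T)\equiv T\otimes1+\sum_{\gamma\in\Phi^+}\hgt(\gamma)\,y_\gamma^\la\otimes x_\gamma^+,\qquad
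\Delta_{\la,\nu}(b_{i,0})\equiv\delta_{\nu_{\tau i},0}\,b_{i,0}\otimes1.
\]
The element $h_{i,0}$ of $\Yi_{(\la+\nu)}$ is a scalar unless $\la_i=\la_{\tau i}=\nu_i=\nu_{\tau i}=0$. In the latter case it equals $p_{i,1}-p_{\tau i,1}+\tfrac14\wp_i$, and $\Delta_{\la,\nu}(h_{i,0})\equiv h_{i,0}\otimes1$. Since $T$, the $b_{i,0}$ and the $h_{i,0}$ generate $\Yi_{(\la+\nu)}$, the inclusion holds.

\subsubsection{} Now let $\la$ be antidominant and $\nu$ arbitrary. Choose a dominant $\eta$ such that $\nu-\eta$ is antidominant. By \eqref{compat}, Theorem \ref{thm:embed}(3) and the previous case,
\[
(1\otimes\iota_{0,\eta})\Delta_{\la,\nu}\big(\Yi_{(\la+\nu)}\big)\subset\Delta_{\la,\nu-\eta}\big(\Yi_{(\la+\nu-\eta)}\big)\subset\Yi_{(\la)}\otimes\Y_{\nu-\eta}.
\]
The inclusion for $\nu$ follows because $\iota_{0,\eta}$ is injective.

Let $E$ be a coefficient of the difference between the two sides of \eqref{Dh} or \eqref{Db}. We have just shown that $E\in\Yi_{(\la)}\otimes\Y_\nu$. Put $R=(\Y_\la\pos\otimes\Y^0)\oplus(\Y_\la\otimes\N_\nu)$. Lemma \ref{lem:cop} shows that $\Delta_{\la,\nu}(\N_{\la+\nu})\subset R$. It also shows that \eqref{Dh} and \eqref{Db} hold modulo $R$ if $h_i(u)$ and $b_i(u)$ are replaced by $g_i(u)\Xi_i(u)$ and $x_{\tau i}^-(-u)$. Hence $E\in R$ by \eqref{est}. The component of $E$ in the first summand of $R$ vanishes by Theorem \ref{thm:embed}(4). So $E\in\Yi_{(\la)}\otimes\N_\nu$.

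\subsubsection{} Conversely, suppose that $\la_j>0$. By Lemma \ref{lem:cop}, for $v\in\U(\n^+)$ we have
\[
\Delta_{\la,\nu}(v)\equiv v\otimes1+\sum_{k,s}D_{k,s}(v)\otimes x_{k,s}^+\pmod{\Y_\la\otimes\Y_\nu\langle{>}1\rangle},
\]
where $D_{k,s}:\U(\n^+)\to\Y_\la$ is a derivation with $D_{k,s}(x_i^+)=\delta_{ik}\xi_{k,-1-s}$. Since $\xi_{j,-1-\la_j}=1$, we have $D_{j,\la_j}=\partial_j$. By \eqref{Dt} and \eqref{dZ}, the coefficient of $x_{j,\la_j}^+$ in the second factor of $\Delta_{\la,\nu}(T)$ is therefore $x_{\tau j}^+$. This element is not in $\Yi_{(\la)}$, by Theorem \ref{thm:embed}(4). \qed

\section{Triangular coactions}\label{sec:obs}
\subsection{The criterion}
Put $A=\Yi_{(\la)}$ and $\mu=\la+\tau\la$. A \emph{triangular coaction} of $\Y$ on $A$ is an algebra homomorphism $\rho:A\to A\otimes\Y$ such that $(\rho\otimes1)\rho=(1\otimes\Delta)\rho$ and, modulo $A\otimes\Y\pos$,
\begin{equation}\label{tri}
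\rho(h_i(u))\equiv h_i(u)\otimes\Xi_i(u),\qquad
\rho(b_i(u))\equiv b_i(u)\otimes\xi_{\tau i}(-u)+1\otimes x_{\tau i}^-(-u).
\end{equation}
This definition does not refer to any embedding of $A$.

\begin{thm}\label{thm:obs}
A triangular coaction of $\Y$ on $A$ exists if and only if $\mu$ is antidominant.
\end{thm}

The idea is that coassociativity bounds the loop degree of the height zero part of $\rho(h_{i,1})$ by $1$, whereas \eqref{tri} makes this degree $\mu_i+1$ when $\mu_i>0$.

\subsection{Elements of height two}
Let $\Delta^{m,n}(y)$ denote the component of $\Delta(y)$ in $\Y\langle m\rangle\otimes\Y\langle n\rangle$.

\begin{lem}\label{lem:two}
Let $y\in\Y^+$ have height $2$. If $\Delta^{1,1}(y)$ has loop degree at most $0$, then $y$ has loop degree at most $1$.
\end{lem}
\begin{proof}
We may assume that $y$ has weight $\alpha_i+\alpha_j$. A PBW basis of this weight space of $\Y^+$ consists of the products $x_{i,r}^+x_{j,s}^+$ (with $r\lle s$ if $i=j$) and, if $c_{ij}<0$, the brackets $w_n=[x_{i,n}^+,x_{j,0}^+]$ for $n\in\bN$.

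The element $\Delta^{1,1}(x_{i,r}^+x_{j,s}^+)$ has degree $r+s$ and symbol $x_i^+z^r\otimes x_j^+z^s+x_j^+z^s\otimes x_i^+z^r$. By Lemma \ref{lem:cop},
\[
\Delta^{1,1}(w_n)=\sum_{r+s=n-1}[\xi_{i,r},x_{j,0}^+]\otimes x_{i,s}^+\qquad(r,s\in\bN).
\]
For $n\gge1$ this has degree $n-1$ and symbol $a_{ij}\sum_{r+s=n-1}x_j^+z^r\otimes x_i^+z^s$. All these symbols are linearly independent. Hence only $x_{i,0}^+x_{j,0}^+$, $w_0$ and $w_1$ can occur in $y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:obs}}
Suppose that $\mu$ is antidominant. If $\la$ is antidominant too, then $\Delta_{\la,0}$ restricts to a triangular coaction by Theorem \ref{thm:coideal}. If not, then $\tau\ne\mathrm{id}$ and $\g$ is simply laced. Choose an antidominant $\la'$ with $\la'+\tau\la'=\mu$, and signs $s_i$ with $s_is_{\tau i}=(-1)^{\la_i-\la'_i}$. By \eqref{homog}, the map $b_{i,r}\mapsto s_ib_{i,r}$, $h_{i,r}\mapsto s_is_{\tau i}h_{i,r}$ is an isomorphism $A\to\Yi_{(\la')}$. Transport $\Delta_{\la',0}$ along it, and apply the Hopf automorphism $x_{\tau i,r}^\pm\mapsto s_ix_{\tau i,r}^\pm$ of $\Y$ to the second factor. The result is a triangular coaction on $A$.

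Conversely, let $\rho$ be a triangular coaction, and let $\rho_n$ be its component in $A\otimes\Y\langle n\rangle$. Coassociativity reads
\begin{equation}\label{coass}
(\rho_m\otimes1)\rho_n=(1\otimes\Delta^{m,n})\rho_{m+n}.
\end{equation}
By \eqref{tri}, $\rho_n(T)=0$ for $n<0$ and $\rho_n(b_{i,r})=0$ for $n<-1$, while
\begin{gather*}
\rho_0(T)=T\otimes1+1\otimes t,\qquad\rho_{-1}(b_{i,0})=-1\otimes x_{\tau i}^-,\\
\rho_0(b_{i,0})=b_{i,0}\otimes1,\qquad\rho_0(b_{i,1})=b_{i,1}\otimes1-b_{i,0}\otimes\xi_{\tau i}.
\end{gather*}
The map $\rho_0$ sends $\Yi^0$ into $\Yi^0\otimes\cS$, and it is injective there because $1\otimes\epsilon$ is a left inverse. Writing $a=\sum_mb_ma_m$ as in Theorem \ref{thm:embed}(4) and taking lowest terms in the second factor, we obtain
\begin{equation}\label{cartan}
\rho_n(a)=0\text{ for all }n<0\quad\Longrightarrow\quad a\in\Yi^0.
\end{equation}
From now on, ``degree'' means the loop degree in the factors $\Y$.

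\subsubsection*{\bf Step 1} We show that $\rho_1(T)=\sum_jb_{\tau j,0}\otimes x_j^+$.

The height zero part of $[\rho(T),\rho(b_{i,0})]=\rho(b_{i,1})$ says that $[\rho_1(T),1\otimes x_{\tau i}^-]=b_{i,0}\otimes\xi_{\tau i}$. So $\rho_1(T)-\sum_jb_{\tau j,0}\otimes x_j^+$ commutes with $1\otimes\n^-$. A lowest weight vector in a locally finite $\g$-module cannot have height $1$. Hence this difference is zero.

\subsubsection*{\bf Step 2} We show that $\beta=\rho_1(b_{i,0})$ has degree at most $0$.

Apply \eqref{coass} to $b_{i,0}$. Taking $m+n=1$ and $n\lle0$ gives $(1\otimes\Delta)\beta\equiv\beta\otimes1$ modulo $A\otimes\Y\otimes\Y\pos$. By Lemma \ref{lem:borel}(2),
\[
\beta=\sum_{k\in\I,\ r\in\bN}f_{k,r}\otimes x_{k,r}^+,\qquad f_{k,r}\in A.
\]
Next take $m<0$ and $n=1$. The right side of \eqref{coass} vanishes, because $\Delta(1)$ and $\Delta(x_{\tau i}^-)$ have no component in $\Y\otimes\Y\langle1\rangle$. Thus $f_{k,r}\in\Yi^0$ by \eqref{cartan}. Finally take $(m,n)=(0,1)$. By Lemma \ref{lem:cop},
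\[
\rho_0(f_{k,s})=\sum_{r\gge s}f_{k,r}\otimes\xi_{k,r-1-s}.
\]
Fix $k$, and suppose that the largest $r$ with $f_{k,r}\ne0$ is positive. Then
\[
f_{k,r}\otimes\xi_{k,0}=\rho_0(f_{k,r-1})-f_{k,r-1}\otimes1\in\Yi^0\otimes\cS.
\]
But $\xi_{k,0}=p_{k,1}$ is not in $\cS$, since it is not in the span of the $p_{j,1}-p_{\tau j,1}$. This contradiction shows that $f_{k,r}=0$ for all $r>0$.

\subsubsection*{\bf Step 3} We show that $\rho_2(T)$ has degree at most $1$.

Apply \eqref{coass} to $T$. Taking $m+n=2$ and $n\lle0$, and using Lemma \ref{lem:borel}(2), gives $\rho_2(T)\in A\otimes\Y^+$. Taking $m=n=1$ and using Step 1 gives
\[
(1\otimes\Delta^{1,1})\rho_2(T)=\sum_j\rho_1(b_{\tau j,0})\otimes x_j^+.
\]
This has degree at most $0$ by Step 2, so Lemma \ref{lem:two} applies.

\subsubsection*{\bf Step 4} We now know that $\rho_n(b_{j,0})$ has degree at most $0$ for $n\lle1$, and that $\rho_n(T)$ has degree at most $1$ for $n\lle2$. Since $b_{j,1}=[T,b_{j,0}]$, the element $\rho_n(b_{j,1})$ has degree at most $1$ for $n\lle1$. Relation \eqref{bb} with $r=s=0$ then shows that $\rho_0(h_{i,1})$ has degree at most $1$ for every $i$.

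Suppose that $\mu_i>0$, and write $\Xi_i(u)=\sum_{k\gge0}\Xi_{i,k}u^{-k}$. By \eqref{tri},
\[
\rho_0(h_{i,1})=\sum_{k=0}^{\mu_i+2}h_{i,1-k}\otimes\Xi_{i,k},\qquad h_{i,-\mu_i-1}=\pm1.
\]
For $k\gge1$, the element $\Xi_{i,k}$ equals $\xi_{i,k-1}+(-1)^k\xi_{\tau i,k-1}$ plus terms of degree less than $k-1$. For $k=\mu_i+2$ this leading part is nonzero, because $\mu_i$ is even when $\tau i=i$. So $\rho_0(h_{i,1})$ has degree exactly $\mu_i+1>1$, a contradiction. Hence $\mu$ is antidominant. \qed

\begin{thebibliography}{FKPRW18}
\bibitem[FKPRW18]{FKPRW18} M.~Finkelberg, J.~Kamnitzer, K.~Pham, L.~Rybnikov, and A.~Weekes, \emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, Adv. Math. \textbf{327} (2018), 349--389.

\bibitem[GTLW21]{GTLW21} S.~Gautam, V.~Toledano Laredo, and C.~Wendlandt, \emph{The meromorphic R-matrix of the Yangian}, in: Representation Theory, Mathematical Physics, and Integrable Systems, Progr. Math. \textbf{340}, Birkh\"auser, 2021.

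\bibitem[HZ24]{HZ24} D.~Hernandez and H.~Zhang, \emph{Shifted Yangians and polynomial R-matrices}, Publ. Res. Inst. Math. Sci. \textbf{60} (2024); arXiv:2103.10993.

\bibitem[HL26]{HL26} B.~Huang and K.~Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

\bibitem[Lev93]{Lev93} S.~Levendorski\u{\i}, \emph{On PBW bases for Yangians}, Lett. Math. Phys. \textbf{27} (1993), 37--42.

\bibitem[Lu25]{Lu25} K.~Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, arXiv:2511.07136.

\bibitem[Lu26]{Lu26} K.~Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LPTTW25]{LPTTW25} K.~Lu, Y.-N.~Peng, L.~Tappeiner, L.~Topley, and W.~Wang, \emph{Shifted twisted Yangians and finite $W$-algebras of classical type}, arXiv:2505.03316.

\bibitem[LWW25a]{LWW25a} K.~Lu, W.~Wang, and A.~Weekes, \emph{Shifted twisted Yangians of quasi-split ADE types}, arXiv:2512.19998.

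\bibitem[LWW25b]{LWW25b} K.~Lu, W.~Wang, and A.~Weekes, \emph{Shifted twisted Yangians and affine Grassmannian islices}, arXiv:2510.10652.

\bibitem[LWZ25]{LWZ25} K.~Lu, W.~Wang, and W.~Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, arXiv:2406.05067.

\bibitem[LZ24]{LZ24} K.~Lu and W.~Zhang, \emph{A Drinfeld type presentation of twisted Yangians of quasi-split type}, arXiv:2408.06981.

\bibitem[Prz23]{Prz23} T.~Prze\'zdziecki, \emph{Drinfeld rational fractions for affine Kac--Moody quantum symmetric pairs}, preprint, 2023.

\bibitem[Reg26]{Reg26} V.~Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.
\end{thebibliography}
\end{document}
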